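\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\att}{\mathit{att}}
\newcommand{\out}{\mathit{out}}
\newcommand{\up}{\mathit{up}}
\newcommand{\down}{\mathit{down}}
\newcommand{\tr}{\mathit{tr}}
\newcommand{\Reg}{\mathit{Reg}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1~}}

\title{Range Assignment (in Arbitrary Metrics)\\ Has an Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M=(V,\delta)$ be an $n$-point metric. A range assignment $r:V\to\mathbb R_{\ge0}$ lets $u$ transmit to $v$ whenever $\delta(u,v)\le r(u)$. The \emph{range assignment problem} asks for ranges that make the resulting digraph strongly connected and minimize $\sum_v r(v)^\alpha$.

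For $\alpha=1$ the problem is NP-hard already in the plane. The best known approximation ratio is $3/2$ in arbitrary metrics. For Euclidean point sets it was lowered to $3/2-5\cdot10^{-5}$ by Carmi and Chaitman-Yerushalmi (ISAAC 2015).

We show that the problem has an efficient approximation scheme in \emph{every} metric, with no assumption on the dimension. Specifically, a deterministic algorithm finds a $(1+\eps)$-approximation in time $2^{(1/\eps)^{O(1)}}\cdot n^2\log^{O(1)}n$. The result holds for all $0<\alpha\le1$, whereas for every $\alpha>1$ the problem is known to be APX-hard in $\mathbb R^3$. Under the Exponential Time Hypothesis, the dependence on $\eps$ is optimal up to the polynomial in the exponent.
\end{abstract}

\section{Introduction}

\head{1.1~ The Range Assignment Problem.}
Suppose that the stations of a wireless network are the points of a metric $M=(V,\delta)$, and that each station $v$ is to be given a transmission range $r(v)$. The \emph{communication graph} (or asymmetric disk graph) of $r$ has an arc from $u$ to $v$ if $\delta(u,v)\le r(u)$. The assignment is \emph{complete} if this digraph is strongly connected. Its cost is $\sum_v r(v)^\alpha$, and the goal is to find a complete assignment of least cost.

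Kirousis et al.\ \cite{KKKP00} solved the problem on a line, and showed that the minimum spanning tree (MST) yields a 2-approximation in general. Following their work and that of Clementi et al.\ \cite{CPS04}, Fuchs \cite{Fuchs06} proved that the problem is NP-hard in the plane for every $\alpha>0$, and APX-hard in $\mathbb R^3$ for every $\alpha>1$. This leaves open the approximability of the linear case $\alpha=1$, also called the metric case. Unless stated otherwise, $\alpha=1$ from now on.

The basic algorithm for this case is the \emph{hub algorithm}. It directs the MST toward a central station, and gives that station a range that covers all the others. It is credited in \cite{CC15} to Calinescu, Wan and Zaragoza, and its ratio is $3/2$; see Amb\"uhl et al.\ \cite{ACPRS05}. Carmi and Chaitman-Yerushalmi \cite{CC15} obtained the ratio $3/2-5\cdot10^{-5}$ for Euclidean point sets. We know of no better published bound.

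The linear case was also studied by Abu-Affash et al.\ \cite{AACK10} and by Solomon \cite{Sol11}, in the model where a link needs both of its endpoints to be in range. The former showed that, in the plane, feasible upper bounds on the ranges raise the optimum by a factor of $O(\log n)$. The latter showed that the geometry plays no role in this statement, which holds in arbitrary metrics. These results compare an optimum with the MST. One would like to know how well an optimal assignment can be \emph{computed}, and whether the geometry matters for that.

In this paper we answer this question for the range assignment problem. \emph{For every metric and every $\eps>0$, a complete assignment of cost at most $1+\eps$ times the optimum can be found deterministically in time $2^{(1/\eps)^{O(1)}}\cdot n^2\log^{O(1)}n$} (Theorem \ref{main}). For fixed $\eps$ this is nearly linear in the size of the distance matrix.

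Related problems behave differently. The traveling salesman and Steiner tree problems are APX-hard in general metrics \cite{PY93,BP89}, and their classical approximation schemes assume low dimension \cite{Arora98,BGK16}. In range assignment, a region of high dimension contains much more MST weight than its radius. A single station can then serve the whole region at negligible cost.

\head{1.2~ The Limits of the Result.}
The scheme extends to every exponent $\alpha\le1$. Together with \cite{Fuchs06}, this determines for which exponents an approximation scheme exists, both in arbitrary metrics and in $\mathbb R^d$ for each $d\ge3$ (Corollary \ref{dich}). We also show that the running time cannot be improved to $2^{o(1/\sqrt\eps)}n^{O(1)}$ under the Exponential Time Hypothesis (ETH). Finally, either of the two restrictions studied in \cite{AACK10,Sol11}, bounded ranges or symmetric links, makes the problem APX-hard in arbitrary metrics.

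\head{1.3~ Proof Overview.}
An optimal assignment may use many edges outside the MST, in a pattern too complex for dynamic programming. Our key lemma (Lemma \ref{key}) says that a near-optimal one consists of a strongly connected \emph{core}, whose disks cover all the points, and of MST edges directed toward the core. Moreover, the core is \emph{sparse}: it spends only $O(R/\eps^2)$ in any ball of radius $R$, when each range is counted up to $R$. To prove this, we place hubs wherever the optimum is dense. Few paths then have to cross each dense region, and we shortcut these paths.

The algorithm does not know the core. However, a sparse core can be coarsened cheaply inside \emph{any} family of balls of small total radius. The algorithm chooses such a family from the MST alone, and discards the fine levels of a net hierarchy inside these balls. Some of the balls hide the regions where the MST is dense. The others are placed along separating spheres, so that each sphere meets only $O(\log(1/\eps)+\log\log n)$ of the remaining levels. What is left has treewidth $(1/\eps)^{O(1)}\log\log n$, and we solve the problem on it exactly.

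\head{1.4~ Related Work.}
For arbitrary symmetric transmission costs, which need not satisfy the triangle inequality, Calinescu \cite{Cal13} gave a $1.85$-approximation. Constant-factor algorithms for symmetric links appear in \cite{ACMPTZ06,Gra12}.

Several of our tools come from earlier work. Sparsity, in the sense of weight $O(R)$ in each ball of radius $R$, was introduced for the traveling salesman problem by Bartal, Gottlieb and Krauthgamer \cite{BGK16}, and was developed in \cite{Got15,GB19}. Those papers assume bounded doubling dimension in order to split an instance into sparse pieces. Here the hubs make that assumption unnecessary. The balls that we place along spheres play the role of the portals of Arora \cite{Arora98} and Talwar \cite{Tal04}. Shortcutting of winding paths is also used in \cite{CC15}.

\head{1.5~ Structure of the Paper.}
Section \ref{sec:core} proves that a sparse core exists. Section \ref{sec:skel} builds the graph of small treewidth. Section \ref{sec:alg} combines the two into the approximation scheme, and Section \ref{sec:neg} contains the negative results.

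\head{1.6~ Preliminaries.}
We assume that $n\ge2$ and that $1/\eps$ is an integer, at least $200$. The $O$-notation hides only absolute constants. Running times count arithmetic operations on the distances. We write $B(x,R)=\{v\in V:\delta(x,v)\le R\}$, and $f(S)=\sum_{v\in S}f(v)$ for a function $f$ on points.

Let $T$ be an MST of $M$, let $W$ be its weight, and let $\OPT$ be the least cost of a complete assignment. A complete assignment pays for a spanning tree directed toward a root. Conversely, giving each point the length of its longest edge in $T$ is complete. Hence
$$\mathrm{diam}(M)\le W\le\OPT\le2W.$$

Let $F$ be a set of edges on $V$, possibly with loops. Suppose that each edge $e$ has a \emph{length} $\ell(e)$, no smaller than the distance between its endpoints. The \emph{load} of a ball is
$$\mu_F(x,R)=\sum_{e\in F:\ e\text{ has an endpoint in }B(x,R)}\min\{\ell(e),R\}.$$
It does not decrease when the ball is replaced by a containing ball of larger radius. For $K>0$ define
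$$D_{F,K}(x)=\max\{R\ge0:\ \mu_F(x,R)\ge KR\}.$$
The maximum exists because $\mu_F(x,\cdot)$ is bounded and non-decreasing.

\begin{fact}\label{load}
Write $\mu=\mu_F$ and $D=D_{F,K}$.
\begin{enumerate}
\item[(a)] $\mu(x,R)\le KR$ for all $R\ge D(x)$.
\item[(b)] If $t$ is uniform in $[R_1,R_2]$, where $0\le R_1<R_2$, then the expected number of edges with exactly one endpoint in $B(x,t)$ is at most $\mu(x,R_2)/(R_2-R_1)$.
\item[(c)] A path in $F$ that starts at $x$ and leaves $B(x,R)$ contributes at least $R$ to $\mu(x,R)$.
\item[(d)] There are a set $Z\subseteq V$ and a map $z:V\to Z$ such that $\delta(v,z(v))\le2D(z(v))$ and $D(v)\le D(z(v))$ for all $v$. The balls $B(y,D(y))$, $y\in Z$, are pairwise disjoint, and $D(Z)\le2\ell(F)/K$.
\end{enumerate}
\end{fact}
\begin{proof}
Part (a) holds for $R>D(x)$ by definition, and for $R=D(x)$ by monotonicity. In (b), an edge $e$ is cut only if it has an endpoint in $B(x,R_2)$, and then with probability at most $\min\{\ell(e),R_2\}/(R_2-R_1)$. In (c), the edges up to the first exit have total length greater than $R$.

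Part (d) is Vitali's covering argument. Repeatedly take an unassigned point $y$ with largest $D(y)$, add it to $Z$, and assign to it all unassigned points of $B(y,2D(y))$. A later center $y'$ satisfies $\delta(y,y')>2D(y)\ge D(y)+D(y')$, which gives disjointness. Each edge has an endpoint in at most two of the disjoint balls. Thus $K\cdot D(Z)\le\sum_{y\in Z}\mu(y,D(y))\le2\ell(F)$.
\end{proof}

\section{The Core of a Near-Optimal Assignment is Sparse}\label{sec:core}

A \emph{core} is a pair $(C,r)$, where $C\subseteq V$ and $r:C\to\mathbb R_{\ge0}$, such that the communication graph of $r$ on $C$ is strongly connected and the balls $B(c,r(c))$, $c\in C$, cover $V$. Let $\att(C)$ be the least weight of an edge set that connects every point of $V$ to some point of $C$. The \emph{value} of the core is $r(C)+\att(C)$.

\begin{fact}\label{forest}
$\att(C)$ is attained by a subforest of $T$ with exactly one point of $C$ in each component.
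\end{fact}
\begin{proof}
$\att(C)$ is the MST weight after $C$ is contracted. Every edge outside $T$ has its endpoints joined by edges of $T$ that are no heavier. So Kruskal's algorithm, breaking ties in favor of $T$, never picks it.
\end{proof}

Directing this forest toward $C$ turns a core into a complete assignment whose cost is the value of the core. The next lemma shows that very special cores suffice.

\begin{lemma}\label{key}
Every metric has a core $(C,r)$ of value at most $(1+12\eps)\OPT$ such that
\begin{equation}\label{sparse}
\sum_{v\in C\cap B(x,R)}\min\{r(v),R\}=O(R/\eps^2)\qquad\text{for all }x\in V\text{ and }R>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $r^*$ be an optimal assignment and fix a root $o\in V$. Let $A$ be a spanning tree of the communication graph of $r^*$, directed toward $o$. Give the arc of $A$ that leaves $v$ the length $r^*(v)$. Let $F$ consist of these arcs and a loop of length $r^*(o)$ at $o$, so that $\ell(F)=\OPT$.

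Put $K=1/\eps$, $\mu=\mu_F$ and $D=D_{F,K}$. Take the map $z$ from Fact \ref{load}(d), and write $R_v=D(z(v))$. We also use a second threshold, and write $R^*(x)=D_{F,2K}(x)$.

\head{Choosing the senders.}
Scan the points in breadth-first order from $o$ in the communication graph of $r^*$. Some of them become \emph{senders} and receive a range $b(\cdot)$. A point $v$ is skipped if $B(v,r^*(v))\subseteq B(u,b(u))$ for an earlier sender $u$. Otherwise $v$ becomes a sender, with
$$b(v)=\begin{cases}5R_v&\text{if }r^*(v)\le R_v\quad(\text{we say that $v$ is \emph{raised}}),\\ r^*(v)&\text{otherwise.}\end{cases}$$
Set $b(v)=0$ for non-senders. The root is a sender. Every other point lies in the $r^*$-ball of an earlier point, and hence in the $b$-ball of an earlier sender. By induction, $o$ reaches all of $V$ through senders.

Two raised senders $u,v$ have $z(u)\ne z(v)$. Otherwise $\delta(u,v)\le4R_u$, and the later one would have been skipped. By Fact \ref{load}(d), the raised senders therefore have total range at most $10\eps\cdot\OPT$.

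\begin{claim}\label{senders}
Let $x\in V$ and $R^*=R^*(x)$.
(1) If $R^*>0$, then $B(x,R^*)$ contains at most $2K+1$ senders.
(2) For all $R>0$, $\sum_{u\in B(x,R)}\min\{b(u),R\}\le(2K+81)R$.
\end{claim}
\begin{proof}
We first observe that
\begin{equation}\label{one}
\text{at most one sender }u\in B(x,R)\text{ satisfies }r^*(u)<R\le R_u.
\end{equation}
Indeed, the first such sender is raised to at least $5R$, so its ball contains the $r^*$-ball of any later one.

For (1), Fact \ref{load}(a) gives $\mu(x,R^*)\le2KR^*$. So at most $2K$ points $u\in B(x,R^*)$ have $r^*(u)\ge R^*$. Every $u\in B(x,R^*)$ satisfies $\mu(u,2R^*)\ge\mu(x,R^*)\ge K\cdot2R^*$, and hence $R_u\ge D(u)\ge2R^*$. By (\ref{one}), there is at most one further sender.

Assertion (2) follows from (1) when $R\le R^*$, so let $R>R^*$. A sender that is not raised, or that has $r^*(u)\ge R$, contributes $\min\{r^*(u),R\}$. Together these contribute at most $\mu(x,R)\le2KR$. Of the remaining senders, at most one has $R_u\ge R$, and it contributes at most $R$. The rest are raised and have $R_u<R$. Their balls $B(z(u),R_u)$ are pairwise disjoint and lie in $B(x,4R)$. Thus $K\sum_uR_u\le2\mu(x,4R)\le16KR$, and they contribute at most $5\sum_uR_u\le80R$.
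\end{proof}

\head{Returning to the root.}
Let $A'$ be the union of the paths in $A$ from the senders to $o$. A vertex of in-degree at least two in $A'$ is a \emph{branch point}. Cutting $A'$ at all senders and branch points partitions its arcs into directed paths, which we call \emph{segments}.

Apply the following step for as long as possible. If a segment has a subpath from $u$ to $v$ of length greater than $\delta(u,v)/\eps$, replace this subpath by a \emph{shortcut}, that is, by one arc of length $\delta(u,v)$. Each step removes a vertex or an original arc, so the process ends. Let $S$ be the total length of all shortcuts ever created. The total length removed is at least $S/\eps$ and at most $\OPT+S$. Hence $S\le2\eps\cdot\OPT$.

Let $C$ consist of $o$ and the vertices that remain on segments. It contains all senders. For $v\in C\setminus\{o\}$, let $\out(v)$ be the length of the arc that now leaves $v$, and put $\out(o)=0$. Define
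$$r(v)=\max\{b(v),\out(v)\}\qquad(v\in C).$$
Every point of $C$ reaches $o$ along segments, and $o$ reaches all of $V$ through senders. So $(C,r)$ is a core.

The arcs of $A$ that leave the points of $V\setminus C$ connect these points to $C$, so $\att(C)\le r^*(V\setminus C)$. Also, $r(v)$ exceeds $r^*(v)$ only because of a raise or a shortcut, so $r(C)\le r^*(C)+12\eps\cdot\OPT$. This proves the bound on the value. Property (\ref{sparse}) follows from Claim \ref{senders}(2) and the next claim.

\begin{claim}\label{paths}
For all $x\in V$ and $R>0$, $\sum_{v\in C\cap B(x,R)}\min\{\out(v),R\}=O(K^2R)$.
\end{claim}
\begin{proof}
Write $R^*=R^*(x)$, and suppose first that $R\ge R^*/2$. The arc leaving a point $v\in C\cap B(x,R)$ stands for a subpath of $A$ that starts at $v$ and has length at least $\out(v)$. These subpaths are arc-disjoint. Each contributes at least $\min\{\out(v),R\}$ to $\mu(x,2R)$. This is clear if it stays in $B(x,2R)$, and otherwise it follows from Fact \ref{load}(c) applied to $B(v,R)$. So the sum is at most $\mu(x,2R)\le4KR$.

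Now let $R<R^*/2$. By Fact \ref{load}(a,b), there is a radius $t\in[R^*/2,R^*]$ such that at most $4K$ arcs of $A$ enter $B(x,t)$. This ball contains at most $2K+1$ senders. Suppose that it contains $q$ vertices of $A'$. Their in-degrees in $A'$ sum to at most $q+4K$, because out-degrees are at most one. Only senders can have in-degree zero. Hence the ball contains at most $4K+(2K+1)$ branch points.

A segment that meets $B(x,t)$ before shortcutting either starts there, at a sender or a branch point, or contains an entering arc. So there are at most $12K+2$ such segments. Consider one of them after shortcutting. Its subpath between its first and last vertices in $B(x,R)$ has length at most $2R/\eps$, since no further shortcut is possible. The arc that follows this subpath adds at most $R$. The sum is therefore at most $(12K+2)(2K+1)R$.
\end{proof}
This finishes the proof of Lemma \ref{key}.
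\end{proof}

\section{The Skeleton of a Metric is Thin}\label{sec:skel}

In this section we build a graph $\Gamma$ of small treewidth from $M$ and $T$ alone. Put
$$\kappa=\eps^{-4},\qquad Q=1/\eps+6,\qquad\eta=\eps/4.$$
From now on $\mu=\mu_T$ and $D=D_{T,\kappa}$, where the length of an edge of $T$ is its weight.

\head{Nets.}
Let $s_i=2^i\eps W/n$, and let $L=O(\log(n/\eps))$ be the least integer with $s_L\ge W$. Put $N_{-1}=V$. For $0\le i\le L$, let $N_i$ be a maximal subset of $N_{i-1}$ whose pairwise distances exceed $s_i$.

Define $a_{-1}(v)=v$, and let $a_i(v)$ be the point of $N_i$ nearest to $a_{i-1}(v)$, with ties broken by a fixed order. Then $\delta(a_{i-1}(v),a_i(v))\le s_i$, and so $\delta(v,a_i(v))<2s_i$.

A \emph{node} is a pair $(y,i)$ with $0\le i\le L$ and $y\in N_i$. It has \emph{position} $y$, \emph{level} $i$ and \emph{scale} $s_i$. If $i<L$, its \emph{parent} is $(a_{i+1}(y),i+1)$. The nodes $(a_i(v),i)$ are the \emph{ancestors} of the point $v$.

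\begin{lemma}\label{pack}
If $R\ge\max\{D(x),s_j\}$, then $|N_j\cap B(x,R)|\le8\kappa R/s_j$. Moreover, $\sum_{j=0}^L|N_j|s_j=O(LW)$.
\end{lemma}
\begin{proof}
Suppose that $|N_j|\ge2$. The balls $B(y,s_j/2)$, $y\in N_j$, are pairwise disjoint, and each has load at least $s_j/2$ by Fact \ref{load}(c). An edge has an endpoint in at most two of them. Hence $|N_j\cap B(x,R)|\cdot s_j/2\le2\mu(x,2R)\le4\kappa R$, and likewise $|N_j|\cdot s_j/2\le2W$. If $|N_j|=1$, the first bound is trivial and $|N_j|s_j\le2W$.
\end{proof}

\head{Fences.}
Let $h\ge1$ be an integer, to be fixed shortly. Consider a node $(y,i)$ with $s_i\ge D(y)$, and a radius $t\in[2s_i,3s_i]$. The \emph{fence} of radius $t$ consists of
\begin{itemize}
\item the edges of $T$ with exactly one endpoint in $B(y,t)$, and
\item the nodes $(y',j)$ with $i-h\le j\le i$ and $|\delta(y,y')-t|\le(Q+2)s_j$.
\end{itemize}
Choose $t$ uniformly at random. By Fact \ref{load}(a,b), the expected number of edges is at most $3\kappa$. A fence node of level $j$ has its position in $B(y,(Q+5)s_i)$. By Lemma \ref{pack} there are $O(\kappa Qs_i/s_j)$ candidates, and each belongs to the fence with probability $O(Qs_j/s_i)$. So the expected size of the fence is $O(\kappa Q^2h)$. We fix a radius $t(y,i)$ that minimizes the size, and speak of \emph{the} fence of $(y,i)$.

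\head{The resolution function.}
Let $\mathcal B$ be the following collection of pairs, each consisting of a center and a radius:
\begin{itemize}
\item $(y,2D(y))$ for each $y\in Z$, where $Z$ is given by Fact \ref{load}(d) for $T$ and $\kappa$;
\item $(y',2s_{i-h})$ for each node $(y',i-h)$ in the fence of a node $(y,i)$.
\end{itemize}
The radii of the first kind sum to at most $4W/\kappa$. By Lemma \ref{pack}, those of the second kind sum to $O(\kappa Q^2h2^{-h}LW)$. We fix $h=O(\log(L/\eps))$ large enough that
\begin{equation}\label{radii}
\sum_{(y,R)\in\mathcal B}R\le5\eps^4W.
\end{equation}
Define
$$\rho(v)=\max\Big\{s_0,\ \max_{(y,R)\in\mathcal B}\big(R-\eta\,\delta(v,y)\big)\Big\}.$$
Then, for all $u,v\in V$,
\begin{equation}\label{rho}
|\rho(u)-\rho(v)|\le\eta\,\delta(u,v)\qquad\text{and}\qquad\max\{s_0,D(v)\}\le\rho(v)\le\eps W.
\end{equation}
The bound $\rho(v)\ge D(v)$ comes from the pair centered at $z(v)$, and the upper bound comes from (\ref{radii}).

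A node $(y,i)$ is \emph{alive} if $s_i\ge\rho(y)$. By (\ref{rho}), the parent of an alive node is alive, and
\begin{equation}\label{alive}
\text{if }s_i\ge2\rho(v),\text{ then the ancestor }(a_i(v),i)\text{ is alive.}
\end{equation}
In particular, every point $v$ has a lowest alive ancestor, which we denote by $\lambda(v)$.

\head{The skeleton.}
The vertices of the \emph{skeleton} $\Gamma$ are the alive nodes and the points of $V$. A point has itself as position, and has scale $0$. The edges of $\Gamma$ are
\begin{itemize}
\item the edges of $T$;
\item an edge from each point $v$ to $\lambda(v)$, and from each alive node to its parent;
\item an edge between any two alive nodes $(y,i)$ and $(y',i)$ with $\delta(y,y')\le Qs_i$.
\end{itemize}
For each edge outside $T$, the distance between the positions of its endpoints is at most $Q$ times the larger of their scales.

For a node $(y,i)$ with $s_i\ge4\rho(y)$, let $\Reg(y,i)$ be the set of vertices of $\Gamma$ with scale at most $s_i$ and position in $B(y,t(y,i))$.

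\begin{lemma}\label{region}
There is a set $H(y,i)$ of $O(\kappa Q^2h)$ vertices that contains an endpoint of every edge of $\Gamma$ leaving $\Reg(y,i)$.
\end{lemma}
\begin{proof}
Let $H(y,i)$ consist of the alive nodes of the fence of $(y,i)$ and the endpoints of its edges. Write $t=t(y,i)$. Consider an edge $pq$ with $p\in\Reg(y,i)$ and $q\notin\Reg(y,i)$. If it is an edge of $T$, then it belongs to the fence. So assume that it is not.

Suppose that $q$ has scale greater than $s_i$. If $p$ were a point, then $\rho(p)\le\rho(y)+3\eta s_i\le s_i/2$, and by (\ref{alive}) the node $q=\lambda(p)$ would have scale at most $s_i$. So $p$ is a node of level $i$ and $q$ is its parent. Every node of level $i$ with position in $B(y,t)$ belongs to the fence, because $t\le3s_i$.

Otherwise the position of $q$ is outside $B(y,t)$. Let $(y',j)$ be an endpoint of $pq$ with the larger scale. Then $j\le i$ and $|\delta(y,y')-t|\le Qs_j$. If $j\ge i-h$, this node belongs to the fence. If $j<i-h$, then $y''=a_{i-h}(y')$ satisfies $|\delta(y,y'')-t|\le(Q+2)s_{i-h}$, and so $(y'',2s_{i-h})\in\mathcal B$. But then $\rho(y')\ge2(1-\eta)s_{i-h}>s_j$, which is impossible since $(y',j)$ is alive.
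\end{proof}

We use the standard relation between treewidth and separators \cite{Reed92}. Suppose that for every vertex set $S$ of a graph, one can delete at most $k$ vertices so that no remaining component contains more than half of $S$. Then the graph has treewidth $O(k)$.

\begin{lemma}\label{tw}
The treewidth of $\Gamma$ is $O(\kappa^2Q^2h)=O(\eps^{-10}h)$.
\end{lemma}
\begin{proof}
Fix a nonempty vertex set $S$. Call a connected vertex set of $\Gamma$ \emph{heavy} if it contains more than half of $S$. Any two heavy sets intersect. It suffices to find $O(\kappa^2Q^2h)$ vertices that meet every heavy set.

The \emph{extent} of a vertex set is the maximum of the scales of its vertices and the distances between their positions. Let $X_0$ be a heavy set of least extent $R_0$, and let $x$ be the position of one of its vertices. Put $R=\max\{R_0,128\rho(x)\}$. By (\ref{rho}), $128s_0\le R\le s_L$. So there is a level $i\le L-3$ with
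$$8s_i\le R<16s_i.$$
In particular, $s_i>8\rho(x)\ge D(x)$.

Let $Y=N_i\cap B(x,18s_i)$. By Lemma \ref{pack}, $|Y|=O(\kappa)$. Each $y\in Y$ has $\rho(y)\le s_i/8+18\eta s_i\le s_i/4$, so Lemma \ref{region} applies to $(y,i)$. Let $H$ be the union of the sets $H(y,i)$, $y\in Y$, together with all alive nodes of levels $i-5,\dots,i+3$ whose position is in $B(x,21s_i)$. By Lemma \ref{pack} these last nodes number $O(\kappa)$. Hence $|H|=O(\kappa^2Q^2h)$.

Let $X$ be a heavy set that avoids $H$. It shares a vertex $p$ with $X_0$. The position $v$ of $p$ lies in $B(x,16s_i)$, and the scale of $p$ is less than $16s_i$. Since $p\notin H$, its scale is at most $s_i$. Thus $p\in\Reg(y,i)$ for $y=a_i(v)\in Y$. Since $X$ is connected and avoids $H(y,i)$, all of $X$ lies in $\Reg(y,i)$.

So the extent of $X$ is at most $6s_i<R$, and the minimality of $R_0$ gives $R_0<R$. Hence $R=128\rho(x)$ and $s_i\le16\rho(x)$. Every position $u$ of a vertex of $X$ lies in $B(x,21s_i)$. As $\eta\le1/800$, it satisfies
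$$\rho(u)\ge\rho(x)-21\eta s_i\ge\rho(x)/2\ge s_i/32.$$
An alive node in $X$ would therefore have level between $i-5$ and $i$, and would belong to $H$. It follows that $X$ consists of points only, so it spans a subtree of $T$.

Pairwise intersecting subtrees of a tree have a common vertex. Adding this vertex to $H$ gives a set that meets every heavy set.
\end{proof}

\section{The Approximation Scheme}\label{sec:alg}

We now reduce the range assignment problem to a connectivity problem in a digraph $G$ that has the shape of $\Gamma$.

The vertices of $G$ are the points of $V$ and, for each alive node $\nu$, the vertices $\up(\nu)$, $\down(\nu)$ and $\tr(\nu,m)$ for $1\le m\le Q$. One should think of $\tr((y,i),m)$ as a transmission from $y$ with range $ms_i$. The arcs are as follows, where all nodes mentioned are alive and $\nu^+$ is the parent of $\nu$.
\begin{enumerate}
\item Both orientations of each edge of $T$. The cost is the weight of the edge.
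\item $v\to\up(\lambda(v))$ and $\up(\nu)\to\up(\nu^+)$. The cost is the distance between the two positions.
\item $\up(y,i)\to\tr((y,i),m)$, of cost $ms_i$.
\item $\tr((y,i),m)\to\down(y',i)$ whenever $\delta(y,y')\le(m-2)s_i$, of cost $0$.
\item $\down(\nu^+)\to\down(\nu)$ and $\down(\lambda(v))\to v$, of cost $0$.
\end{enumerate}
Replacing each node in a tree decomposition of $\Gamma$ by its $Q+2$ vertices gives a tree decomposition of the undirected graph underlying $G$. By Lemma \ref{tw}, the treewidth of $G$ is $O(\eps^{-11}h)$.

A \emph{solution} is a strongly connected subgraph of $G$ that contains $V$. Its cost is the total cost of its arcs.

\begin{lemma}\label{sound}
Every solution yields a complete range assignment of no greater cost.
\end{lemma}
\begin{proof}
Let $r(y)$ be the largest cost of an arc of the solution whose tail is $y$ or a vertex $\up(y,i)$. Then $r(V)$ is at most the cost of the solution.

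Consider a path of the solution from a point $u$ to a point $v$, with no point of $V$ in its interior. It suffices to show that $u$ reaches $v$ under $r$. This is clear for an arc of type 1. Any other such path follows arcs of type 2 to some $\up(y,i)$, moves to $\tr((y,i),m)$ and then to $\down(y',i)$, and descends to $v$ by arcs of type 5. The arcs of type 2 show that $u$ reaches $y$. Also $y'=a_i(v)$, so $\delta(y,v)\le(m-2)s_i+2s_i\le r(y)$.
\end{proof}

\begin{lemma}\label{complete}
There is a solution of cost $(1+O(\eps))\OPT$.
\end{lemma}
\begin{proof}
Let $(C,r)$ be the core given by Lemma \ref{key}, and put $\Psi=\sum_{v\in C}\min\{r(v),\rho(v)\}$. A pair $(y,R)\in\mathcal B$ affects $\rho$ only inside $B(y,R/\eta)$. By (\ref{sparse}) and (\ref{radii}),
\begin{equation}\label{psi}
\Psi\le ns_0+\sum_{(y,R)\in\mathcal B}\ \sum_{v\in C\cap B(y,R/\eta)}\min\{r(v),R\}\le\eps W+O(\eps^{-3})\cdot5\eps^4W=O(\eps W).
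\end{equation}

We first coarsen the core to the resolution $\rho$. Let $C'$ be a maximal subset of $C$ such that the balls $B(c,\rho(c))$, $c\in C'$, are pairwise disjoint. For $v\in C$, choose $\varphi(v)\in C'$ whose ball meets $B(v,\rho(v))$. Then $\delta(v,\varphi(v))\le\rho(v)+\rho(\varphi(v))$, and (\ref{rho}) gives
$$\delta(v,\varphi(v))\le3\min\{\rho(v),\rho(\varphi(v))\}.$$
Note that $\varphi(c)=c$ for $c\in C'$. Define
$$r'(c)=(1+\eps)\max\{r(u):\varphi(u)=c\}+7\rho(c)\qquad(c\in C').$$

\begin{claim}\label{coarse}
(1) $(C',r')$ is a core. (2) $\rho(C')=O(\eps W)$. (3) $\att(C')\le\att(C)+O(\eps W)$.
\end{claim}
\begin{proof}
Let $u\in C$, $c=\varphi(u)$ and $v\in B(u,r(u))$. Then $\delta(c,v)\le3\rho(c)+r(u)\le r'(c)$, so the new balls cover $V$. If $v\in C$, then also
$$\delta(c,\varphi(v))\le\delta(c,v)+3\rho(v)\le(1+3\eta)\delta(c,v)+3\rho(c)\le r'(c).$$
So $\varphi$ maps each arc of the old communication graph to an arc or a single vertex of the new one. This proves (1).

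If $|C'|=1$, then (2) follows from (\ref{rho}). Otherwise, for each $c\in C'$, some simple path of the old core starts at $c$ and leaves $B(c,\rho(c))$. The vertices before its first exit have total range greater than $\rho(c)$, and each of them has $\rho(v)\ge\rho(c)/2$. So they contribute at least $\rho(c)/2$ to $\Psi$. The balls are disjoint, and hence $\rho(C')\le2\Psi$. Now (2) follows from (\ref{psi}).

For (3), take a spanning tree of the communication graph on $C$, directed toward a point of $C'$. Join each $v\in C\setminus C'$ to its successor in this tree if $r(v)\le3\rho(v)$, and to $\varphi(v)$ otherwise. These edges connect all of $C$ to $C'$, and their weight is at most $3\Psi$.
\end{proof}

Next we simulate the transmission of each $c\in C'$ in $G$. Let $i$ be the least level with $s_i\ge\max\{\eps r'(c),2\rho(c)\}$. It exists because $r'(c)\le3W$ and $\rho(c)\le\eps W$. It is positive because $\rho(c)\ge s_0$, and therefore
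$$s_i\le2\eps r'(c)+4\rho(c).$$
Put $y=a_i(c)$ and $m=\lceil r'(c)/s_i\rceil+6\le Q$. By (\ref{alive}), the node $(y,i)$ is alive. Take the path from $c$ to $\up(y,i)$ along arcs of type 2, followed by the arc to $\tr((y,i),m)$. Its cost is at most
$$2s_i+ms_i\le r'(c)+9s_i\le(1+18\eps)r'(c)+36\rho(c).$$
Let $v\in B(c,r'(c))$ and $y'=a_i(v)$. Then $\delta(y,y')\le r'(c)+4s_i\le(m-2)s_i$. The node $(y',i)$ is alive, since
$$\rho(y')\le\rho(c)+\eta(r'(c)+2s_i)\le s_i/2+s_i/4+2\eta s_i\le s_i.$$
So $G$ has a path of cost zero from $\tr((y,i),m)$ to $v$. We take this path for every such $v$.

Finally, take the forest that Fact \ref{forest} gives for $C'$, and direct it toward $C'$ using arcs of type 1. In the resulting subgraph every point reaches $C'$. Since $(C',r')$ is a core, every point of $C'$ reaches all of $V$. Each of the other vertices that we used lies on a path between two points. We thus have a solution, and its cost is at most
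$$\att(C')+(1+18\eps)r'(C')+36\rho(C').$$
Since $r'(C')\le(1+\eps)r(C)+7\rho(C')$, Claim \ref{coarse} bounds this by $(1+O(\eps))(r(C)+\att(C))+O(\eps W)$. By Lemma \ref{key}, this is $(1+O(\eps))\OPT$.
\end{proof}

The remaining step is a routine dynamic program.

\begin{lemma}\label{dp}
If $G$ has $N$ vertices and treewidth at most $k$, then a cheapest solution can be found in time $2^{O(k^2)}N$.
\end{lemma}
\begin{proof}
A tree decomposition of width $O(k)$ can be computed deterministically in time $2^{O(k)}N$ \cite{BDDFLP16}. Add a fixed point $o\in V$ to every bag. Refine the decomposition so that each step introduces a vertex, introduces an arc, forgets a vertex, or joins two equal bags. Each arc is introduced once, and the last bag is $\{o\}$.

A state consists of a subset $U$ of the current bag and a preorder on $U$. For each state we keep a cheapest subgraph of the part processed so far with the following properties. It contains all points of $V$ in that part, it meets the bag in $U$, and its reachability relation on $U$ is the given preorder. In addition, each of its vertices outside the bag reaches $U$ and is reached from $U$.

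A newly introduced vertex may be put in $U$, and must be if it is a point. Using an arc between vertices of $U$, or joining two states with the same $U$, takes the transitive closure of the union of the relations. A vertex $v\in U$ may be forgotten exactly when it reaches $U\setminus\{v\}$ and is reached from $U\setminus\{v\}$, which can be read from the preorder. At the last bag, the properties say precisely that the subgraph is a solution. There are $2^{O(k^2)}$ states at each of $O(kN)$ steps.
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{main}
There is a deterministic algorithm that, given any $n$-point metric and any $0<\eps<1$, computes a complete range assignment of cost at most $(1+\eps)\OPT$ in time $2^{(1/\eps)^{O(1)}}\cdot n^2\log^{O(1)}n$.
\end{theorem}
\begin{proof}
The algorithm builds $G$, finds a cheapest solution, and converts it by Lemma \ref{sound}. By Lemma \ref{complete} the ratio is $1+O(\eps)$, and we rescale $\eps$ by a constant.

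The MST and the nets take $O(n^2L)$ time. The function $\mu(x,\cdot)$ is piecewise linear with $O(n)$ breakpoints, so each $D(x)$ is found by sorting. Each radius $t(y,i)$ is found by sweeping over $O(nh)$ intervals. To compute $\rho$, only the largest radius at each center of $\mathcal B$ is needed. So $G$, which has $O(nLQ)$ vertices, is built in time $n^2(L/\eps)^{O(1)}$.

The treewidth of $G$ is $k=O(\eps^{-11}h)$, where $h=O(\log(1/\eps)+\log\log n)$. Thus
$$k^2=O(\eps^{-44}+h^4)=(1/\eps)^{O(1)}+O((\log\log n)^4).$$
By Lemma \ref{dp}, the dynamic program runs in time $2^{(1/\eps)^{O(1)}}n^{1+o(1)}$.
\end{proof}

For $0<\alpha\le1$ the function $\delta^\alpha$ is again a metric, and the problem with exponent $\alpha$ in $(V,\delta)$ is the linear problem in $(V,\delta^\alpha)$. For every $\alpha>1$ the problem is APX-hard in Euclidean $\mathbb R^3$ \cite{Fuchs06}. This gives a complete classification.

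\begin{corollary}\label{dich}
Assume that $\mathrm P\ne\mathrm{NP}$, and fix $\alpha>0$. The range assignment problem with exponent $\alpha$ has a polynomial-time approximation scheme in arbitrary metrics if and only if $\alpha\le1$. The same holds in Euclidean $\mathbb R^d$, for each $d\ge3$.
\end{corollary}

\section{Negative Results}\label{sec:neg}

In this section we show that Theorem \ref{main} cannot be strengthened in three natural directions. We use one reduction from vertex cover, in the spirit of \cite{KKKP00,CPS04,Fuchs06}.

Let $J$ be a graph with $N$ vertices, $m\ge1$ edges and vertex cover number $\tau$, and let $\ell\ge1$ be an integer. Start with a point $o$. For each vertex $v$ of $J$, attach to $o$ a path of $\ell$ unit edges that ends in a \emph{site} $\hat v$. These paths form the \emph{backbone}. For each edge $e=uv$ of $J$, add a new path $P_e$ of $\ell$ unit edges, and join its two ends to $\hat u$ and $\hat v$, respectively, by edges of length $2$. Let $M(J,\ell)$ be the shortest-path metric of this graph, and let $n$ be its number of points.

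All distances are integers, so we may take the ranges to be positive integers. The \emph{excess} of a point $p$ is $r(p)-1$. In a complete assignment, each path $P_e$ contains a point of positive excess, since some arc must leave it.

Conversely, take a minimum vertex cover. Give range $2$ to its sites and, for each $e$, to one end of $P_e$ that is adjacent to such a site. Give range $1$ to all other points. This assignment has cost $n+m+\tau$. It is complete even if only two-way links are used.

\subsection{The Dependence on $\eps$ is Exponential}

\begin{theorem}
Unless $\mathrm P=\mathrm{NP}$, the range assignment problem in arbitrary metrics has no fully polynomial approximation scheme. Under ETH, it has no $(1+\eps)$-approximation with running time $2^{o(1/\sqrt\eps)}n^{O(1)}$.
\end{theorem}
\begin{proof}
Take $\ell=2(N+m)+1$. We claim that $\OPT=n+m+\tau$. Suppose that a complete assignment has total excess less than $m+\tau$. Then all ranges are at most $m+N$. Distinct sites are at distance at least $\ell$, so the ball of each point contains at most one site.

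For each edge $e$ of $J$, choose a point $p_e\notin P_e$ with an arc into $P_e$. Its ball contains the site of an endpoint of $e$. Hence the set $S$ of chosen points yields a vertex cover of size at most $|S|$.

A point of $S$ on the backbone has excess at least $1$. A point of $S$ on a path $P_f$ reaches a different path, so it has excess at least $3$. A path $P_f$ with $j\ge0$ points of $S$ therefore has total excess at least $j+1$. Altogether the excess is at least $m+|S|\ge m+\tau$, a contradiction.

Since $\OPT=O((N+m)^2)$ is an integer, a $(1+\eps)$-approximation with $\eps=\Theta((N+m)^{-2})$ determines $\tau$. Vertex cover is NP-hard, and under ETH it cannot be solved in time $2^{o(N+m)}$ \cite{IPZ01}.
\end{proof}

\subsection{Bounded Ranges and Symmetric Links are Hard}

\begin{theorem}
In arbitrary metrics, the range assignment problem is APX-hard under either of the following requirements:
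(1) all ranges are at most a given common bound;
(2) the symmetric disk graph, which joins $u$ and $v$ when $\delta(u,v)\le\min\{r(u),r(v)\}$, is connected.
\end{theorem}
\begin{proof}
Let $J$ be cubic and let $\ell=1$. Then $n+m=O(\tau)$, and vertex cover is APX-hard on cubic graphs \cite{AK00}. In both settings it suffices to extract a vertex cover of size at most $c$ from a feasible assignment of total excess $m+c$.

For (1), let the bound be $2$. An arc can then enter $P_e$ only from the site of an endpoint of $e$. So the sites of range $2$ form a vertex cover. The paths account for excess at least $m$, and hence this cover has size at most $c$.

For (2), contract the backbone and each $P_e$ in the symmetric disk graph, and take a spanning tree rooted at the backbone. Let $pq$, with $p\in P_e$, be the link from $P_e$ to its parent. If $\delta(p,q)=2$, then $q$ is the site of an endpoint of $e$, and both $p$ and $q$ have positive excess. Put this endpoint in the cover. Otherwise $p$ has excess at least $2$, and we put either endpoint of $e$ in the cover. Each path pays one unit of excess for itself, and each vertex of the cover is paid for by a separate unit.
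\end{proof}

\end{document}
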